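\documentclass[prl,twocolumn,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Pd}{P_{\mathrm{det}}}
\newcommand{\ninc}{n_{\mathrm{inc}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Exact large-distance statistics of the first detected arrival of a quantum walker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum particle on an infinite line is probed with period $\tau$ at a distance $\xi$ from its starting point.
Thiel, Barkai and Kessler found that the total detection probability of the tight-binding walk levels off at large $\xi$ when $\tau$ is below a critical value $\tau_c$, and conjectured that it does so above $\tau_c$ too.
We prove this conjecture.
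The limit and the limiting arrival time distribution are obtained exactly, for any sampling time, any initial state, and a class of Hamiltonians that includes finite-range and power-law hopping.
For the tight-binding walk we also resolve the quantum oscillations of the distribution and determine the nature of the transition.
The finite-distance correction switches from $\xi^{-2}$ to an oscillating $\xi^{-1/2}$ law at $\tau_c$.
The limiting curve has a logarithmically divergent slope at every multiple of $\tau_c$.
The discontinuity reported for odd $\xi$ turns out to be a square-root cusp, on the flank of a narrow peak of height $1/(e\xi)$.
\end{abstract}

\maketitle

\textbf{Introduction:}
Periodically monitored quantum walks can now be realized on photonic chips, where the probability of a first click at each attempt is read off directly \cite{Chen}.
Their theory rests on the quantum renewal equation and its generating functions \cite{Gruenbaum,Friedman}.
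The central quantities are the probability $F_n$ of first detection at the $n$-th attempt and the total detection probability $\Pd=\sum_nF_n$.

Thiel, Barkai and Kessler \cite{TBK} studied them for a tight-binding particle released $\xi$ sites away from the detector.
They derived the $n^{-3}$ tail of $F_n$ and identified a critical sampling time $\tau_c$, set by the band width.
For $\tau<\tau_c$ they found that $\Pd$ approaches a master curve as $\xi\to\infty$, and they computed its slope at $\tau=0$.
For $\tau>\tau_c$ they left the existence of a master curve as a conjecture.
They also reported that $\Pd$ jumps at the multiples of $\tau_c$ when $\xi$ is odd.

Later work gave the tail of $F_n$ at fixed distance for general spectra \cite{Spectral} and treated long-range hopping \cite{Roy}.
The transition at $\tau_c$ has been observed and attributed to nearly dark modes \cite{Chen}, and it reappears in splitting probabilities \cite{Singh}.
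The limit $\xi\to\infty$ is known for coined walks with an absorbing wall \cite{Bach} and for an imaginary point potential \cite{KLM}.
The latter mimics the measurements when $\tau$ is small \cite{Dhar,Lahiri,Zeno}.
At finite $\tau$ we know of no formula for the master curve, and of no proof that it exists, on either side of $\tau_c$.

This Letter answers the following questions.
Does the master curve exist for all $\tau$, and what is it?
Is it special to nearest-neighbor hopping?
What is the shape of $F_n$ in the range of $n$ that carries the probability?
How fast is the limit reached, and which singularity occurs at $\tau_c$?
We state and discuss the results first; the proofs are in the appendices.

\textbf{The detection protocol:}
We set $\hbar$ and the lattice constant to one.
The Hamiltonian $\hat H$ is translation invariant, with dispersion relation $E(k)$ and group velocity $v(k)=E'(k)$, and $\hat U=e^{-i\tau\hat H}$.
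The particle starts in a normalized state $\ket\psi$ with Fourier transform $\tilde\psi(k)=\sum_xe^{-ikx}\psi_x$.
A projective measurement of the site $\xi$ is made at times $\tau,2\tau,\dots$ until it succeeds.
Then $F_n=|\varphi_n|^2$, where
\begin{equation}
\varphi_n=\bra\xi\hat U\big[(1-\ket\xi\bra\xi)\hat U\big]^{n-1}\ket\psi .
\label{eq:Amp}
\end{equation}
The solution of the renewal equation is \cite{Friedman}
\begin{equation}
\varphi(z):=\sum_{n\ge1}z^n\varphi_n
=\frac{1}{\mathcal U(z)}\sum_{n\ge1}z^n\bra\xi\hat U^n\ket\psi
\label{eq:Gen}
\end{equation}
for $|z|<1$, with $\mathcal U(z)=\int_{-\pi}^{\pi}\frac{\D k}{2\pi}\,[1-ze^{-i\tau E(k)}]^{-1}$.
Since $\re\mathcal U\ge1/2$, the function $1/\mathcal U$ is bounded and analytic in the disk.
The radial limit $u(\theta):=\lim_{r\uparrow1}\mathcal U(re^{i\theta})$ therefore exists and is finite for almost every $\theta$.

\textbf{Large distance limit:}
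We assume that $E$ is real-analytic except at finitely many points, and that it obeys an \emph{aperiodicity condition}: for no shift $q\notin2\pi\mathbb Z$ do $e^{-i\tau E(k+q)}$ and $e^{-i\tau E(k)}$ agree on an interval.
These assumptions hold at every $\tau>0$ for finite-range or exponentially decaying hopping, provided the hopping distances have no common divisor larger than one.
They also hold for hopping amplitudes $\propto|x|^{-\alpha}$ with $\alpha>1$.
Some such condition is needed: a walker that only makes steps of length two never reaches the odd sites.

Our main result, proved in Appendix~\ref{app:Limit}, is that for every $\ket\psi$ and every bounded continuous function $f$,
\begin{equation}
\lim_{\xi\to\infty}\sum_{n\ge1}f\Big(\frac{n\tau}{\xi}\Big)F_n
=\int\limits_{v(k)>0}\!\frac{\D k}{2\pi}\,|\tilde\psi(k)|^2A(k)\,f\Big(\frac1{v(k)}\Big),
\label{eq:Main}
\end{equation}
where
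\begin{equation}
A(k):=\frac{1}{\tau|v(k)|\,|u(\tau E(k))|^2}.
\label{eq:DefA}
\end{equation}
Each Fourier component that moves toward the detector thus arrives at time $\xi/v(k)$ and is caught with probability $A(k)$.
Taking $f=1$ shows that $P_\infty:=\lim_{\xi\to\infty}\Pd$ exists.
This proves the conjecture of Ref.~\cite{TBK}, and shows that distance independence is not peculiar to the tight-binding model.

If $E(-k)=E(k)$, then $A\le1/2$, as for a continuous point absorber.
A particle that starts on a single site then obeys
\begin{equation}
P_\infty\le1/4 ,
\label{eq:Quarter}
\end{equation}
whatever the hopping amplitudes and the sampling time.
The constant is sharp; it is attained for $\tau E(k)=2|k|$.

\textbf{Tight-binding model:}
From here on $E(k)=-2\cos k$, $\ket\psi=\ket0$ and $\xi\ge1$.
The critical sampling time is $\tau_c=\pi/2$ and the incidence time is $\ninc=\xi/(2\tau)$ \cite{TBK}.

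The detector cannot distinguish between the phases $\omega=\theta+2\pi m$, $m\in\mathbb Z$.
As in Floquet scattering theory, we call them channels.
A channel is \emph{open} if $|\omega|<2\tau$, and then we put
\begin{equation}
k(\omega)=\arccos\frac{-\omega}{2\tau},\qquad
w(\omega)=\frac1{\sqrt{4\tau^2-\omega^2}} .
\label{eq:Open}
\end{equation}
It is \emph{closed} if $|\omega|=2\tau\cosh\kappa$ with $\kappa>0$, and then
\begin{equation}
e^{ik(\omega)}=-\sgn(\omega)e^{-\kappa},\qquad
w(\omega)=\frac{i\sgn(\omega)}{\sqrt{\omega^2-4\tau^2}} .
\label{eq:Closed}
\end{equation}
On the unit circle the generating functions are exact sums over channels (Appendix~\ref{app:Channel}):
\begin{align}
u(\theta)&=\frac12+\lim_{M\to\infty}\sum_{|m|\le M}w(\theta+2\pi m),
\label{eq:U}\\
\varphi(e^{i\theta})&=\frac1{u(\theta)}\sum_{m\in\mathbb Z}w(\theta+2\pi m)\,e^{i\xi k(\theta+2\pi m)} .
\label{eq:Phi}
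\end{align}
Below $\tau_c$ at most one channel is open at each $\theta$.
Above $\tau_c$ several can be open, and they interfere.

\textbf{Scaling form:}
Eq.~\eqref{eq:Main} shows that $s=n/\ninc$ has the limiting density
\begin{equation}
G(s)=\frac{1}{2\pi\tau\sqrt{s^2-1}\,\big|u\big(2\tau\sqrt{1-s^{-2}}\big)\big|^{2}}
\label{eq:Scaling}
\end{equation}
on $s>1$, with total weight $P_\infty$.
For non-critical $\tau$ its tail is $2\tau/(\pi s^3)$.
This is the pure power law proposed in Eq.~(11) of Ref.~\cite{TBK}, after averaging over the oscillations.
That power law is exact only as $s\to\infty$.
The full scaling function diverges at $s=1$, and its shape depends on $\tau$.

The oscillations can be resolved as well.
For $n\ge\ninc+1$ let $D_n=\sqrt{4\tau^2n^2-\xi^2}$ and
\begin{align}
F_n^\star&=\frac{2\cos^2\Theta_n}{\pi D_n\,|u(D_n/n)|^2},
\label{eq:FStar}\\
\Theta_n&=D_n-\xi\arccos\frac{\ninc}{n}-\frac\pi4+\arg u\Big(\frac{D_n}{n}\Big).\nonumber
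\end{align}
Put $F_n^\star=0$ for smaller $n$ and wherever $u$ is infinite.
Then, for every $\tau>0$ (Appendix~\ref{app:Scaling}),
\begin{equation}
\lim_{\xi\to\infty}\sum_{n\ge1}|F_n-F_n^\star|=0 .
\label{eq:TV}
\end{equation}
So Eq.~\eqref{eq:FStar} gives the probability of any set of attempt numbers with a vanishing error.
For $n\gg\xi^2$ and non-critical $\tau$, $F_n^\star$ reduces to the oscillating tail in Eq.~(10) of Ref.~\cite{TBK}.

\textbf{Total detection probability.}
\textit{Master curve:}
With $\omega=-2\tau\cos k$, Eq.~\eqref{eq:Main} becomes
\begin{equation}
P_\infty(\tau)=\frac1{2\pi}\int_{-2\tau}^{2\tau}\frac{\D\omega}{(4\tau^2-\omega^2)\,|u(\omega)|^2}
\label{eq:Master}
\end{equation}
for all $\tau>0$, with $u$ given by Eq.~\eqref{eq:U}.
For $\tau\to0$ we recover $P_\infty\sim2\tau/\pi$ \cite{TBK}.
Since $|u(\omega)|\ge\frac12+w(\omega)$ in the band,
\begin{equation}
P_\infty(\tau)\le\frac1\pi\int_0^\pi\frac{\tau\sin k}{(1+\tau\sin k)^2}\,\D k .
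\end{equation}
The right-hand side is the large-distance absorption probability of the imaginary potential $-2i/\tau$ \cite{KLM,Lahiri,Zeno}.
At large distance the non-Hermitian approximation thus amounts to keeping a single channel, and it is an upper bound at every $\tau$.

\textit{Approach to the master curve:}
For fixed $\tau<\tau_c$ we find (Appendix~\ref{app:Rate})
\begin{equation}
\Pd=P_\infty+\frac{\tau}{2\pi\xi^2}+O(\xi^{-3}).
\label{eq:Below}
\end{equation}
This agrees with the small-$\tau$ formula, Eq.~(15) of Ref.~\cite{TBK}.
For fixed $\tau>\tau_c$, not a multiple of $\tau_c$, we find instead
\begin{align}
\Pd={}&P_\infty+\frac1{\pi\sqrt\xi}\sum_{1\le l<\tau/\tau_c}\frac{1}{u_l^2}\sqrt{\frac{w(\pi l)}{l}}\nonumber\\
&\times\cos\Big(2\xi\arcsin\frac{l\tau_c}{\tau}+\frac\pi4\Big)+O(\xi^{-3/2}).
\label{eq:Above}
\end{align}
The coefficients are finite sums,
\begin{equation}
u_l:=\frac12+\sum_{\substack{|j|<\tau/\tau_c\\ j\equiv l\ (\mathrm{mod}\ 2)}}\frac1{\sqrt{4\tau^2-\pi^2j^2}} .
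\label{eq:Ul}
\end{equation}
The frequencies in Eq.~\eqref{eq:Above} are distinct and lie in $(0,\pi)$, so the sum has a positive mean square over $\xi$.
The convergence exponent therefore drops from $2$ to exactly $1/2$ at the transition.
The $\xi$-dependent oscillations seen above $\tau_c$ in Ref.~\cite{TBK} are thus a slowly fading finite-distance effect.
One new frequency appears at each multiple of $\tau_c$.
It comes from two waves, $k$ and $\pi-k$, that have the same velocity and also the same eigenvalue of $\hat U$.

\textit{Critical sampling times:}
Let $\tau=L\tau_c+\delta$, with a fixed integer $L\ge1$ and $\delta\to0$.
The master curve behaves as (Appendix~\ref{app:Crit})
\begin{equation}
P_\infty(\tau)=P_\infty(L\tau_c)-\frac\delta\pi\ln\frac1{|\delta|}+O(|\delta|).
\label{eq:Log}
\end{equation}
It is continuous and falls with a vertical tangent, and the coefficient is the same for all $L$.
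In particular, no critical sampling time is even locally optimal for $P_\infty$: slightly faster sampling always does better.

At finite distance the singularity depends on parity.
If $\xi$ is odd and $\delta<0$, put $\kappa_0=\arcosh(L\tau_c/\tau)$ and $\sigma=1$.
In all other cases put $\sigma=0$.
For each fixed $\xi\ge1$,
\begin{equation}
\Pd(\tau)=\Pd(L\tau_c)+\frac{\sigma\kappa_0}{u_L}+O\Big(|\delta|\ln\frac1{|\delta|}\Big),
\label{eq:Cusp}
\end{equation}
with $u_L$ evaluated at $\tau=L\tau_c$.
Since $\kappa_0\sim2\sqrt{|\delta|/(L\pi)}$, $\Pd$ is continuous at every critical sampling time, contrary to what was reported in the preprint \cite{TBK}.
For odd $\xi$ it has a one-sided square-root cusp, equal to $4\sqrt{(\tau_c-\tau)/\pi}$ to leading order at the first transition.

The crossover between Eqs.~\eqref{eq:Log} and \eqref{eq:Cusp} explains why the cusp resembles a jump.
For $L=1$ and $\delta\le0$, uniformly in $\xi\ge2$,
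\begin{equation}
\Pd=P_\infty+2\sigma\kappa_0e^{-2\xi\kappa_0}+O\Big(|\delta|\ln\frac1{|\delta|}+\frac1{\xi^2}\Big).
\label{eq:Peak}
\end{equation}
For large odd $\xi$ this is a peak of height $1/(e\xi)$ at $\tau_c-\tau\simeq\pi/(16\xi^2)$.
The whole descent from it takes place in that narrow window.
The peak stems from a resonance of width $\sim|\delta|^{3/2}$ in the closing gap of the spectrum of $\hat U$.
We interpret it as a long-lived state, localized within $1/\kappa_0$ sites of the detector and akin to the nearly dark modes of Ref.~\cite{Chen}.

\textbf{Summary, Discussion and Outlook:}
The first detection statistics of a distant walker are determined by the group velocity and by one function, $u(\theta)$.
Eq.~\eqref{eq:Main} establishes this for a broad class of one-dimensional Hamiltonians, at arbitrary sampling time.
For the tight-binding walk it gives the conjectured master curve, Eq.~\eqref{eq:Master}.
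The transition at $\tau_c$ has three exact signatures: a change of the convergence exponent, a logarithmically divergent slope, and a cusp at odd distances.

We have not located the global maximum of $P_\infty$, although that is now a question about the single integral \eqref{eq:Master}.
The convergence rates and the critical behavior were derived for nearest-neighbor hopping only.
Their form for other band edges, and in higher dimensions, remains to be worked out.

\appendix

\section{Large $\xi$ limit}
\label{app:Limit}
Here we prove Eqs.~\eqref{eq:Main} and \eqref{eq:Quarter}.
The argument adapts the group-velocity method for weak limits of the position \cite{GJS} to the arrival time.
Interference terms are removed with the Riemann--Lebesgue lemma, as for other absorbers \cite{Bach,KLM}.
Norms on the circle refer to the measure $\D\theta/2\pi$.

\textit{Two bounds.}
In Eq.~\eqref{eq:Amp}, $|\varphi_n|^2$ is the squared norm removed by the $n$-th projection.
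Hence the linear map $\psi\mapsto(\varphi_n)$ is a contraction for every $\xi$:
\begin{equation}
\sum_n|\varphi_n|^2\le\|\psi\|^2 .
\label{eq:Contraction}
\end{equation}
In particular $\varphi(z)$ has an $L^2$ boundary function, with Fourier coefficients $\varphi_n$.

By aperiodicity, $E$ is not constant on any interval.
The set $\Omega$ where $E$ is analytic and $v\ne0$ is therefore open and of full measure.
The function $2\re\mathcal U-1$ is the Poisson integral of the distribution of $\tau E(k)$ modulo $2\pi$.
So, almost everywhere,
\begin{equation}
\re u(\theta)=\frac12+\frac12\sum_{k:\ \tau E(k)\equiv\theta}\frac1{\tau|v(k)|}.
\label{eq:ReU}
\end{equation}
Keeping one term $y=1/(\tau|v|)$ gives $A\le4y/(1+y)^2\le1$.

Both sides of Eq.~\eqref{eq:Main} are thus quadratic forms in $\psi$, bounded by $\sup|f|\,\|\psi\|^2$ uniformly in $\xi$.
It suffices to treat a dense set of states.
This observation removes the band edges and all other singular points from the problem.

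\textit{A dense set.}
Let $\tilde\psi$ be bounded and supported on finitely many non-overlapping compact intervals $I_j\subset\Omega$.
We take them so short that $\theta=\tau E(k)$ maps $I_j$ bijectively onto a proper arc of the circle.
The inverse map $K_j(\theta)$ is analytic, with $K_j'=1/(\tau v)$.
We extend it to a smooth real periodic function.
Put $b_j=\tilde\psi(K_j)|K_j'|$ on the arc and $b_j=0$ elsewhere.
A change of variables gives, for all $n\in\mathbb Z$,
\begin{align}
\bra\xi\hat U^n\ket\psi&=\int\frac{\D k}{2\pi}\,\tilde\psi(k)e^{ik\xi-in\tau E(k)}\nonumber\\
&=\int\frac{\D\theta}{2\pi}\,e^{-in\theta}\sum_jb_j\,e^{i\xi K_j}.
\label{eq:Free}
\end{align}

\textit{Arrival times.}
Let $\hat n=-i\,\D/\D\theta$, the operator that multiplies the $n$-th Fourier coefficient by $n$.
For smooth real periodic $K$,
\begin{equation*}
e^{-i\xi K}(\hat n/\xi)\,e^{i\xi K}=K'+\hat n/\xi .
\end{equation*}
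This converges to $K'$ on smooth functions.
If self-adjoint operators converge on a common core, every bounded continuous function of them converges strongly \cite{RS}.
Thus, for all $b\in L^2$ and all bounded continuous $h$,
\begin{equation}
\big\|h(\hat n/\xi)\,be^{i\xi K}-h(K')\,be^{i\xi K}\big\|\to0 .
\label{eq:Lemma}
\end{equation}

On the support of $b_j$, $K_j'$ has a fixed sign and stays away from zero.
Choose $h$ equal to one on these values of $K'_j$, and equal to zero on the opposite closed half-line.
Eq.~\eqref{eq:Lemma} then shows that, up to $o(1)$ in $L^2$, the function $b_je^{i\xi K_j}$ has only positive Fourier modes if $v>0$ on $I_j$, and only negative ones if $v<0$.
The sum in Eq.~\eqref{eq:Gen} keeps the modes $n\ge1$ of Eq.~\eqref{eq:Free}.
Since $|1/u|\le2$,
\begin{equation}
\varphi(e^{i\theta})=\sum_{j:\,v>0}\frac{b_j}{u}\,e^{i\xi K_j}+o(1)\quad\text{in }L^2 .
\label{eq:L2}
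\end{equation}
Now apply Eq.~\eqref{eq:Lemma} with $b=b_j/u$ and $h(y)=f(\tau y)$.
By Parseval's identity, $\sum_nf(n\tau/\xi)F_n$ equals
\begin{equation*}
\sum_{j,l:\,v>0}\int\frac{\D\theta}{2\pi}\,f(\tau K_j')\frac{b_jb_l^*}{|u|^2}\,e^{i\xi(K_j-K_l)}+o(1).
\end{equation*}

Let $j\ne l$.
The difference $K_j-K_l$ is analytic where the two arcs overlap.
Suppose it were equal to a constant $q$ on a subarc.
Then $q\notin2\pi\mathbb Z$, because $I_j$ and $I_l$ do not overlap, and aperiodicity would be violated.
So the overlap splits into finitely many pieces on which $K_j-K_l$ is strictly monotonic.
On each piece we use it as the integration variable, and the Riemann--Lebesgue lemma shows that the integral tends to zero.
The terms $j=l$, with $\D\theta=\tau v\,\D k$, give the right-hand side of Eq.~\eqref{eq:Main}.
This completes the proof.

\textit{The bound $1/4$.}
If $E$ is even, both $k$ and $-k$ appear in Eq.~\eqref{eq:ReU}.
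Hence $A\le y/(\frac12+y)^2\le\frac12$.
Moreover $v>0$ on exactly half of the Brillouin zone, so $|\tilde\psi|=1$ gives Eq.~\eqref{eq:Quarter}.
The dispersion relation $\tau E=2|k|$, $|k|\le\pi$, is aperiodic.
Indeed, agreement on an interval would require $k$ and $k+q$ to have the same sign and $q\equiv\pi$, which is impossible.
For it $\tau E$ is uniformly distributed modulo $2\pi$, so $u=1$ and $A=1/2$.

\textit{Aperiodicity of the examples.}
A violation means that $E(k+q)-E(k)$ is constant on an interval.
For finite-range or exponentially decaying hopping, $E$ is analytic everywhere.
The difference is then constant everywhere, and it vanishes because its mean does.
This forces $e^{iqx}=1$ for every hopping distance $x$, and hence $q\in2\pi\mathbb Z$.

For $E\propto\sum_{x\ge1}x^{-\alpha}\cos kx$, which is analytic on $(0,2\pi)$, we may choose $0<k<k+q<2\pi$.
By continuation, $v$ would coincide on $(0,2\pi)$ with an analytic $q$-periodic function on $\mathbb R$.
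But for even integer $\alpha$, $v$ is a non-constant polynomial there.
For all other $\alpha>1$, $E$ contains a non-analytic term at $k\to0^+$, namely $k^{\alpha-1}$, or $k^{\alpha-1}\ln k$ for odd integer $\alpha$.

\section{Channel expansion}
\label{app:Channel}
To obtain Eqs.~\eqref{eq:U} and \eqref{eq:Phi} we start from $\bra\xi\hat U^n\ket0=i^\xi J_\xi(2\tau n)$.
For $\im\omega>0$ write $\omega=-2\tau\cos k$, with $0<\re k<\pi$ and $\im k>0$.
The standard Laplace transform of the Bessel function then reads
\begin{equation*}
\int_0^\infty\D t\,e^{i\omega t}\,i^\xi J_\xi(2\tau t)=\frac{e^{i\xi k}}{2\tau\sin k}.
\end{equation*}
The boundary values of $k$ and of $w=1/(2\tau\sin k)$ on the real axis are Eqs.~\eqref{eq:Open} and \eqref{eq:Closed}.

For $\im\theta>0$, consider the function equal to $e^{i\theta t}i^\xi J_\xi(2\tau t)$ for $t>0$ and to zero for $t<0$.
It is integrable and of bounded variation.
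Poisson's summation formula therefore holds, with symmetric partial sums and with the mean value at the jump $t=0$:
\begin{equation*}
\sum_{n\ge0}e^{in\theta}\bra\xi\hat U^n\ket0=\frac{\delta_{\xi,0}}2+\sum_m\big(we^{i\xi k}\big)(\theta+2\pi m).
\end{equation*}
The terms $m$ and $-m$ add up to $O(m^{-2})$, locally uniformly in $\theta$.
We may thus let $\im\theta\to0$ at any $\theta\not\equiv\pm2\tau$.
This gives both equations.
They imply $u(-\theta)=u(\theta)^*$ and $|\varphi(e^{-i\theta})|=|\varphi(e^{i\theta})|$.

\section{Scaling form}
\label{app:Scaling}
Eq.~\eqref{eq:Scaling} is Eq.~\eqref{eq:Main} in the variable $s=1/\sin k$, with $k$ and $\pi-k$ contributing equally.
To prove Eq.~\eqref{eq:TV}, define
\begin{equation*}
\varphi_n^\star=i^\xi\sqrt{\frac2{\pi D_n}}\,\frac{\cos\Theta_n}{|u(D_n/n)|}
\end{equation*}
for $n\ge\ninc+1$, and $\varphi_n^\star=0$ otherwise.
By Eq.~\eqref{eq:Contraction} and the Cauchy--Schwarz inequality, it is enough to show that $\varphi-\varphi^\star\to0$ in $\ell^2$.

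Let $\chi(k)=\chi(\pi-k)$ be smooth, with $0\le\chi\le1$ and compact support in $(0,\pi)$.
Let the support avoid $\pi/2$ and the finitely many $k$ with $\tau E(k)\equiv\pm2\tau$.
By Eq.~\eqref{eq:Contraction}, replacing $\tilde\psi=1$ by $\chi(|k|)$ changes $(\varphi_n)$ in $\ell^2$ by at most $\Delta_\chi$, where $\Delta_\chi^2=\frac1\pi\int_0^\pi(1-\chi)^2\D k$.
By Eq.~\eqref{eq:L2}, the new amplitudes are, up to $o(1)$ in $\ell^2$,
\begin{equation}
\int_0^\pi\frac{\D k}{2\pi}\,\frac{\chi(k)}{u(-2\tau\cos k)}\,e^{i(\xi k+2\tau n\cos k)} .
\label{eq:Osc}
\end{equation}

The prefactor in this integral is smooth.
The stationary points are $k_n=\arcsin(\ninc/n)$ and $\pi-k_n$, with second derivatives $-D_n$ and $D_n$.
On the support of $\chi$ they are uniformly non-degenerate.
We apply the method of stationary phase and use $u(-\theta)=u(\theta)^*$.
This evaluates Eq.~\eqref{eq:Osc} as $\chi(k_n)\varphi_n^\star+O(\xi^{-3/2})$, uniformly for $n\le C\xi$ with any fixed $C$.
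If $C$ is large and $n>C\xi$, then $\chi(k_n)=0$, and one integration by parts bounds the integral by $O(1/n)$.
The squares of all these errors sum to $O(1/\xi)$.

It remains to remove $\chi$.
Since $|u(D_n/n)|\ge w(D_n/n)=n/\xi$, we have
\begin{equation*}
|\varphi_n^\star|^2\le\frac{4\tau}{\pi\ninc}\,\frac1{s^2\sqrt{s^2-1}},\qquad s=\frac n{\ninc}.
\end{equation*}
The right-hand side is decreasing and integrable in $s$.
Because $n\ge\ninc+1$, it dominates its own Riemann sums, and so
\begin{equation*}
\limsup_{\xi\to\infty}\sum_n[1-\chi(k_n)]^2|\varphi_n^\star|^2
\le\frac{4\tau}\pi\int_0^{\pi/2}\!(1-\chi)^2\sin k\,\D k .
\end{equation*}
This is at most $2\tau\Delta_\chi^2$.
As $\Delta_\chi$ can be made arbitrarily small, Eq.~\eqref{eq:TV} follows.

\section{Finite $\xi$ corrections}
\label{app:Rate}
We insert Eq.~\eqref{eq:Phi} into $\Pd=\int\frac{\D\theta}{2\pi}|\varphi(e^{i\theta})|^2$, for $\tau$ not a multiple of $\tau_c$.
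The singular points $\theta\equiv\pm2\tau$ are then distinct.
Near each of them exactly one term $w$ of Eq.~\eqref{eq:U} diverges, and the rest is analytic.
Together with $|u|\ge1/2$, this has two consequences.
First, all ratios $w(\theta+2\pi m)/u(\theta)$ are uniformly bounded.
Second, at a distance $x$ from a singular point, $|u|^{-2}$ equals $|x|$ times an analytic function of $\sqrt{|x|}$ on either side.
So $|u|^{-2}$ is continuous, and its derivative has bounded variation.

\textit{Below $\tau_c$.}
Take $|\theta|\le\pi$.
All channels $m\ne0$ are closed, with $\kappa\ge\arcosh(\tau_c/\tau)>0$, and their sum is exponentially small in $\xi$.
The term $m=0$ gives $P_\infty$ on $|\theta|<2\tau$.
On $|\theta|=2\tau\cosh\kappa$ we have $w/u=1+O(\kappa)$.
This range adds
\begin{equation*}
\frac{2\tau}\pi\int_0^{\arcosh(\tau_c/\tau)}\!\D\kappa\,\sinh\kappa\,[1+O(\kappa)]\,e^{-2\xi\kappa},
\end{equation*}
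which is $\tau/(2\pi\xi^2)+O(\xi^{-3})$.
This proves Eq.~\eqref{eq:Below}.

\textit{Above $\tau_c$.}
The open and the closed part of Eq.~\eqref{eq:Phi} are each bounded uniformly in $\xi\ge2$.
The integral of the modulus of the closed part is at most a constant times $\int_0^\infty\D\kappa\,\sinh\kappa\,e^{-\xi\kappa}=O(\xi^{-2})$.
We may therefore keep the open channels only.
Collecting the pairs of channels whose indices differ by $l$ gives
\begin{align*}
\Pd&=P_\infty+2\re\sum_{1\le l<\tau/\tau_c}T_l+O(\xi^{-2}),\\
T_l&=\int\limits_{|\omega|<2\tau-\pi l}\frac{\D\omega}{2\pi}\,\frac{w(\omega+\pi l)\,w(\omega-\pi l)}{|u(\omega+\pi l)|^2}\,e^{i\xi\Phi_l(\omega)},
\end{align*}
with $\Phi_l(\omega)=k(\omega+\pi l)-k(\omega-\pi l)$.
In the band $k'=w$, and $w$ is even and strictly increasing in $|\omega|$.
The only stationary point is thus $\omega=0$, where
\begin{equation*}
\Phi_l(0)=2\arcsin\frac{l\tau_c}\tau,\qquad\Phi_l''(0)=2\pi l\,w(\pi l)^3 .
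\end{equation*}
The function $u$ is analytic at $\pi l$, because $\tau$ is not critical.
The closed channels cancel in pairs there, so $u(\pi l)=u_l$.
We localize with a smooth partition of unity.
The neighborhood of $\omega=0$ contributes
\begin{equation*}
\frac1{2\pi u_l^2}\sqrt{\frac{w(\pi l)}{l\xi}}\;e^{i\xi\Phi_l(0)+i\pi/4}+O(\xi^{-3/2}).
\end{equation*}

On the other interior pieces $\Phi_l'\ne0$, and the amplitude is continuous with a derivative of bounded variation.
Two integrations by parts give $O(\xi^{-2})$.
Near the upper endpoint we use the variable $t=\pi-k(\omega+\pi l)$, for which $w(\omega+\pi l)\,\D\omega=-\D t$.
The remaining amplitude is smooth in $t$ and of order $t^2$.
The phase is smooth, with $\D\Phi_l/\D t=-1$ at $t=0$.
This piece is again $O(\xi^{-2})$, and the lower endpoint is its mirror image.
Summing over $l$ proves Eq.~\eqref{eq:Above}.

\section{Critical sampling times}
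\label{app:Crit}
Finally we prove Eqs.~\eqref{eq:Log}--\eqref{eq:Peak}.
Put $\epsilon=2\delta$ and $\theta=L\pi+x$.
Let $Q=|u|^{-2}\sum_{\rm open}w^2$, so that $0\le Q\le1$.
By symmetry,
\begin{equation*}
P_\infty=\frac1\pi\int_0^\pi Q\,\D x,\qquad\Pd=\frac1\pi\int_0^\pi|\varphi|^2\,\D x .
\end{equation*}
Only the two channels $\omega_\pm=\pm L\pi+x$ come close to a band edge.
For them
\begin{equation}
w_\pm^{-2}=(\epsilon\mp x)(2L\pi+\epsilon\pm x).
\label{eq:Wpm}
\end{equation}
Write $u=w_++w_-+R$.
Let $S$ and $N_\xi$ be the contributions of all other channels to $\sum_{\rm open}w^2$ and to the sum in Eq.~\eqref{eq:Phi}.
These channels stay at least $\pi-|\epsilon|$ away from the edges.
Hence $R$, $S$ and $N_\xi$ are smooth in $(x,\epsilon)$, and $N_\xi$ is bounded uniformly in $\xi\ge1$.
Furthermore $\re R\ge1/2$, $R$ is real at $x=0$, and $R=u_L$ at $x=\epsilon=0$.

\textit{Outer region, $2|\epsilon|<x<\pi$.}
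Here $\omega_-$ is open and $\omega_+$ is closed.
With $p=1/w_-$ and $\rho=|w_+|/w_-$,
\begin{equation*}
Q=\frac{1+p^2S}{|1+i\rho+pR|^2},\quad
\varphi=\frac{e^{i\xi k_-}+i\rho\,e^{i\xi k_+}+pN_\xi}{1+i\rho+pR}.
\end{equation*}
The variables $p$ and $\rho$ are bounded, and $\re(1+i\rho+pR)\ge1$.
Both expressions therefore have bounded first and second derivatives with respect to their ingredients, at fixed $\xi$.

Let $\Delta$ denote the change from $\epsilon=0$ to $\epsilon$ at fixed $x$.
Eqs.~\eqref{eq:Open}, \eqref{eq:Closed} and \eqref{eq:Wpm} give
\begin{equation*}
\Delta\rho=\frac\epsilon x+O\Big(\frac{\epsilon^2}{x^2}+|\epsilon|\Big),\qquad
\Delta p,\ \Delta k_\pm=O\Big(\frac{|\epsilon|}{\sqrt x}\Big).
\end{equation*}
At $\epsilon=0$ we have $\rho=1+O(x)$ and $p=O(\sqrt x)$, and so $\partial Q/\partial\rho=-\frac12+O(\sqrt x)$.
Taylor's formula yields
\begin{equation*}
\Delta Q=-\frac\epsilon{2x}+O\Big(\frac{\epsilon^2}{x^2}+\frac{|\epsilon|}{\sqrt x}\Big).
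\end{equation*}
The error terms integrate to $O(|\epsilon|)$.
The range $x<2|\epsilon|$ also adds only $O(|\epsilon|)$, since $Q\le1$.
Hence $\Delta P_\infty=-\frac\epsilon{2\pi}\ln\frac1{|\epsilon|}+O(|\epsilon|)$, which is Eq.~\eqref{eq:Log}.

The same estimates give $\Delta|\varphi|^2=O(|\epsilon|/x)$ at fixed $\xi$.
The outer region thus changes $\Pd$ by $O(|\epsilon|\ln\frac1{|\epsilon|})$.

\textit{Inner region, $\omega_-$ open.}
In this case $|u|\ge\frac12+w_-$ and $|w_+|\le|u|+w_-+|R|$.
So $\varphi$ is bounded uniformly in $\xi$ and $\epsilon$, and this part of the range $x<2|\epsilon|$ contributes $O(|\epsilon|)$.
The same is true of the whole range $x<2|\epsilon|$ in the reference integral at $\tau=L\tau_c$.
For $\epsilon>0$ nothing else remains, and Eq.~\eqref{eq:Cusp} is proved.

\textit{Inner region, both channels closed.}
Now $\epsilon=-\eta<0$ and $0<x<\eta$.
Define $g(x)=[(L\pi+x)^2-4\tau^2]^{-1/2}$, so that $w_\pm=\pm ig(\pm x)$.
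For $x\ge\eta/2$ we have $g(x)\le g(-x)/\sqrt3$.
The two terms cannot cancel in $u$, so $\varphi$ is again uniformly bounded, and this range contributes $O(\eta)$.

For $x<\eta/2$ put $g_0=g(0)$ and $\lambda=-2g'(0)=2L\pi g_0^3$.
These are of order $\eta^{-1/2}$ and $\eta^{-3/2}$, respectively.
We have
\begin{align*}
g(\pm x)&=g_0\,[1+O(x/\eta)],\\
g(-x)-g(x)&=\lambda x\,[1+O(x/\eta)].
\end{align*}
By the mean value theorem the last bracket is also bounded below by a positive constant.
With $\re R=u_L+O(\eta)$ and $\im R=O(x)$, this gives
\begin{equation*}
\frac1{|u|^2}=\frac{1+O(x/\eta+\eta)}{u_L^2+\lambda^2x^2}.
\end{equation*}
The sum in Eq.~\eqref{eq:Phi} equals
\begin{equation*}
i(-1)^\xi g(x)e^{-\xi\kappa_+}-ig(-x)e^{-\xi\kappa_-}+N_\xi .
\end{equation*}
With $\kappa_0=\arcosh(L\tau_c/\tau)$ we have $\kappa_\pm=\kappa_0[1+O(x/\eta)]$ and $\kappa_\pm\ge\kappa_0/2$.
Since $ye^{-y/2}$ is bounded, $e^{-\xi\kappa_\pm}=e^{-\xi\kappa_0}+O(x/\eta)$ uniformly in $\xi$.
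The two leading terms cancel for even $\xi$ and add for odd $\xi$.
Consequently
\begin{equation*}
|\varphi|^2=4g_0^2\,\frac{\sigma e^{-2\xi\kappa_0}+O(x/\eta+\sqrt\eta)}{u_L^2+\lambda^2x^2}.
\end{equation*}
The weight of this Lorentzian is
\begin{equation*}
\frac1\pi\int_0^\infty\frac{4g_0^2\,\D x}{u_L^2+\lambda^2x^2}=\frac{2g_0^2}{u_L\lambda}=\frac{\tanh\kappa_0}{u_L}.
\end{equation*}
Extending the integral beyond $\eta/2$ costs $O(g_0^2\lambda^{-2}\eta^{-1})=O(\eta)$.
The error terms $O(\sqrt\eta)$ and $O(x/\eta)$ contribute $O(\eta)$ and $O(\eta\ln\frac1\eta)$.
The range $0<x<\eta$ therefore adds
\begin{equation}
\frac{\sigma\kappa_0}{u_L}\,e^{-2\xi\kappa_0}+O\Big(\eta\ln\frac1\eta\Big)
\label{eq:Gap}
\end{equation}
to $\Pd$, uniformly in $\xi$.
At fixed $\xi$, $\kappa_0e^{-2\xi\kappa_0}=\kappa_0+O(\eta)$.
Together with the two previous regions, this proves Eq.~\eqref{eq:Cusp} for $\delta<0$.

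\textit{Crossover.}
Let $L=1$ and $\epsilon\le0$, so that $u_L=1/2$.
For $x<|\epsilon|$ no channel is open and $Q=0$.
For $x>|\epsilon|$ only $\omega_-$ is open.
Every closed channel has $\kappa\ge\kappa_+\ge\arcosh(1+x/\pi)$.
The ratios $w_\pm/u$ are bounded there, as shown above, and $\sum|w|e^{-\kappa}$ over the other channels is bounded too.
Hence $|\varphi|^2=Q+O(e^{-(\xi-1)\kappa_+})$.
As $\kappa_+$ exceeds a constant times $\sqrt x$, the range $x>|\epsilon|$ contributes $P_\infty+O(\xi^{-2})$, uniformly in $\epsilon$.
Adding Eq.~\eqref{eq:Gap} proves Eq.~\eqref{eq:Peak}.

\end{document}
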